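# Existence and a sharp stability boundary of semivortex gap solitons in a spin-orbit-coupled Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of semivortex (SV) solitons in the two-dimensional (2D) "heavy-atom" model of a Fermi gas with Rashba spin-orbit coupling, Zeeman splitting, Pauli self-repulsion of power 7/3, and cross-interaction of strength $\gamma$. For any $\gamma\le0$ (repulsion), nodeless SV solitons exist if and only if the chemical potential satisfies $-1<\mu\le1$, which is the whole bandgap together with its upper edge. Near the lower edge we solve the spectral stability problem for perturbations of any symmetry and for both signs of $\gamma$. The stability boundary is $\gamma\simeq K(1+\mu)^{1/6}$, with an explicit constant $K>0$, so that stability extends to weak attraction. Above the boundary there is exactly one quartet of complex eigenfrequencies, although the anti-Vakhitov-Kolokolov criterion still holds. We find its exponentially small growth rate.

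**Keywords:** Fermi systems; spin-orbit coupling; semivortex solitons; gap solitons; oscillatory instability.

## 1. Introduction

Synthetic spin-orbit coupling (SOC) has been realized in atomic Bose [1] and Fermi [2] gases. One of its predicted effects is the stabilization of 2D semivortex (SV) solitons, which carry vorticity in only one of their two components [3]. When SOC and the Zeeman splitting (ZS) dominate the kinetic energy, the spectrum has a gap, and the SVs become gap solitons [4].

Díaz et al. [5] extended this setting to the Fermi gas. They computed SV solitons for $|\mu|\le0.9$ and $-0.5\le\gamma\le0$, and identified a stable region in the lower part of the gap by finite-time simulations. They related it to the anti-Vakhitov-Kolokolov (anti-VK) criterion, and left the eigenvalue problem open. Attraction, $\gamma>0$, was set aside on the basis of a collapse estimate.

The model is a nonlinear Dirac equation. Solitons of such equations have been constructed, for other nonlinearities, by shooting [6,7] and by variational methods; Ref. [8] includes band-edge solutions. The closest stability theorem is due to Boussaïd and Comech [9]. It covers small solitons of the Soler model with powers at or slightly below the charge-critical one. Its proof controls the opposite band edge by means of an SU(1,1) symmetry, which the Fermi system lacks. Breaking this symmetry may preserve or destroy stability, as shown for a 1D point nonlinearity in Ref. [10]. Oscillatory instabilities of 1D gap solitons are well known [11,12], as is the destabilizing resonance between a localized mode and radiation of the opposite energy sign [13].

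In this work we find the exact existence range of the nodeless SVs for all $\gamma\le0$. We then prove that the small SVs are spectrally stable for repulsion and weak attraction, and locate the attraction strength at which they lose stability. No unverified spectral assumptions or numerical inputs are used. The separate treatment of low frequencies and of the opposite band edge follows Ref. [9], and the weak-coupling expansion follows Simon [14].

The model and the quoted tools are presented in Section 2, and the solitons are constructed in Section 3. Section 4 states the stability criterion and proves its stable part. The oscillatory instability is established in Section 5, and Section 6 concludes the paper.

## 2. The model and methods

With the SOC and ZS strengths scaled to 1, the spinor $\Phi=(\Phi_+,\Phi_-)$ obeys [5]

$$
i\partial_t\Phi=H_0\Phi+\begin{pmatrix}(|\Phi_+|^{4/3}-\gamma|\Phi_-|^2)\Phi_+\\ (|\Phi_-|^{4/3}-\gamma|\Phi_+|^2)\Phi_-\end{pmatrix},\qquad H_0=\begin{pmatrix}1&D\\ D^\dagger&-1\end{pmatrix}, \tag{1}
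$$

where $D=\partial_x-i\partial_y$ and $DD^\dagger=-\Delta$. The norm is $N=\iint|\Phi|^2dxdy$.

SV states are $\Phi=e^{-i\mu t}\psi$, with $\psi=(u(r)e^{-i\theta},v(r))$ and real $u,v$. Setting $\delta=1+\mu$ and $\nu=1-\mu$, we have

$$
v'=-E_u,\qquad u'+u/r=E_v,\qquad u(0)=0,\quad v(0)=A, \tag{2}
$$

$$
E=\tfrac12(\nu u^2-\delta v^2)+\tfrac3{10}\left(|u|^{10/3}+|v|^{10/3}\right)-\tfrac12\gamma u^2v^2 ,
$$

where subscripts of $E$ denote partial derivatives. A *nodeless soliton* has $u,v>0$ at $r>0$, vanishes at infinity, and has $N<\infty$. As in Ref. [5], the one with the least amplitude $A$ is called *fundamental*.

Substituting $\Phi=e^{-i\mu t}(\psi+ae^{-i\omega t}+\bar be^{i\bar\omega t})$ and linearizing gives, for $Z=(a_+,a_-,b_+,b_-)$,

$$
\mathcal LZ=\omega\Sigma Z,\qquad \mathcal L=\begin{pmatrix}H_0-\mu&0\\0&\bar H_0-\mu\end{pmatrix}+\mathcal U,\qquad \mathcal U=\begin{pmatrix}V&W\\ \bar W&\bar V\end{pmatrix}. \tag{3}
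$$

Here the bar is complex conjugation, $\Sigma=\mathrm{diag}(1,1,-1,-1)$, and

$$
V=\begin{pmatrix}\frac53u^{4/3}-\gamma v^2&-\gamma uve^{-i\theta}\\ -\gamma uve^{i\theta}&\frac53v^{4/3}-\gamma u^2\end{pmatrix},\qquad
W=\begin{pmatrix}\frac23u^{4/3}e^{-2i\theta}&-\gamma uve^{-i\theta}\\ -\gamma uve^{-i\theta}&\frac23v^{4/3}\end{pmatrix}.
$$

The soliton is *spectrally stable* if the spectrum of $\Sigma\mathcal L$ in $L^2$ is real. The matrix $\mathcal U$ is Hermitian, bounded and decaying, so the nonreal spectrum consists of eigenvalues. It is symmetric about both axes, and we may take $\mathrm{Re}\,\omega\ge0$, $\mathrm{Im}\,\omega>0$. Scalar products are antilinear in the first factor.

We use two groups of known facts.

**(a) The Schrödinger ground state.** The 2D equation $\Delta Q-Q+Q^{7/3}=0$ has a unique positive radial decaying solution, and $Q'<0$ away from the origin [15]. Let $\sigma=\mathrm{diag}(1,-1)$ and

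$$
S_0=-\Delta+1-\frac{Q^{4/3}}3\begin{pmatrix}5&2\\2&5\end{pmatrix}.
$$

The kernel of $S_0$ is spanned by $(Q,-Q)$ and $(\partial_jQ,\partial_jQ)$, $j=1,2$. Let $\mathcal N$ be the six-dimensional space of all $Y$ with $\sigma S_0Y\in\ker S_0$. Since $7/3<3$, Weinstein's inequality holds [15,16]:

$$
\langle Y,S_0Y\rangle\ge c\|Y\|_{H^1}^2\quad\text{for } Y\perp\sigma\mathcal N. \tag{4}
$$

**(b) The free resolvent.** For functions on the plane with radial coordinate $\rho$, let $H^s_\pm$ have the norm $\|(1+\rho^2)^{\pm3/2}f\|_{H^s}$. The operator $G(\kappa)=(-\Delta+\kappa^2)^{-1}$, with the Bessel kernel $K_0(\kappa\rho)/2\pi$, extends continuously to $\mathrm{Re}\,\kappa\ge0$, $\kappa\ne0$, as a map $H^s_+\to H^s_-$. It satisfies

$$
|\kappa|\,\|G\|+\|\nabla G\|\le C, \tag{5}
$$

$$
G(\kappa)=-\frac{\ln\kappa}{2\pi}\,|1\rangle\langle1|+\tilde G(\kappa),\qquad\|\tilde G\|\le C\quad\text{for }|\kappa|\le1, \tag{6}
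$$

where $1$ is the constant function. For $|\kappa|\ge1$, Eq. (5) is Agmon's estimate [17]. For $|\kappa|\le1$, both bounds follow from the kernel. They pass from $s=0$ to $s=1,2,3$ because $G$ commutes with derivatives.

## 3. Semivortex gap solitons

**Result 1.** *Let $\gamma\le0$. Nodeless SV solitons exist if and only if $-1<\mu\le1$, and there is then a fundamental one. They decay exponentially for $|\mu|<1$. At $\mu=1$ they satisfy $u=O(r^{-9/7})$ and $v=O(r^{-2})$.*

The restriction on $\mu$ is immediate. If $\mu\le-1$, then $(ru)'=rE_v>0$ and the norm diverges. If $\mu>1$, then $v'=-(\nu+o(1))u>0$ at large $r$, which is impossible for a positive decaying $v$. We prove existence by shooting, as in Refs. [6,7].

### 3.1. The shooting argument

Let $\delta>0$, $\nu\ge0$ and $v_*=\delta^{3/4}$. The function $u$ starts out positive precisely when $A>v_*$. Call such an $A$ an *overshoot* if $v$ vanishes before $u$ returns to zero, and an *undershoot* in the opposite case. We claim, for either sign of $\gamma$:

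*If some $A_1$ with $\gamma A_1^2\le\nu/2$ is an overshoot, then a fundamental soliton exists, with $A<A_1$.*

Take $v_*<A\le A_1$. While $u,v>0$, we have $E_u\ge\nu u/2+u^{7/3}$. Hence $v$ decreases, $dE/dr=-uE_u/r<0$, and $u$ is bounded.

The constant solutions $(u,v)=(0,0)$ and $(0,v_*)$ cannot be reached at finite $r$. The first zero is therefore transversal, and overshoots and undershoots form disjoint open sets.

If $A$ belongs to neither set, then $u,v>0$ for all $r$, and $\int(\nu u+u^{7/3})dr<\infty$. Since $u'$ is bounded, $u\to0$. Equation (2) then shows that $v$ tends to $0$ or $v_*$. The limit $v_*$ is excluded as follows.

- For $\nu>0$, it would give $(\ln ru)'\ge-Cu$, hence $u\ge c/r$ at large $r$. This contradicts $\int u\,dr<\infty$.
- For $\nu=0$ we have $\gamma\le0$, so $(ru)'\ge cr(v-v_*)$. This gives successively $u\ge c/r$, $v-v_*\ge\int_r^\infty u^{7/3}dr\ge cr^{-4/3}$, and $u\ge cr^{-1/3}$. This contradicts $\int u^{7/3}dr<\infty$.

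Thus $v\to0$. The ratio $\tau=u/v$ obeys

$$
\tau'=(\nu+u^{4/3}-\gamma v^2)\tau^2-\tau/r-(\delta-v^{4/3}+\gamma u^2). \tag{7}
$$

For $\nu>0$, it must stay above a positive constant at large $r$, since otherwise Eq. (7) drives it through zero. Then $v'/v\le-c$. It is also bounded, since otherwise it blows up at finite $r$. Both components therefore decay exponentially.

For $\nu=0$, we have $(ru)'\le-rv$ at large $r$, so $u$ decreases and $\int rv\,dr<\infty$. Monotonicity gives $v=O(r^{-2})$. The inequality $v(r)\ge r\,u(2r)^{7/3}$ then gives $u=O(r^{-9/7})$, so the norm is finite.

Finally, $E<0$ for $A$ slightly above $v_*$, and such values must be undershoots. By connectedness, the solitons in $(v_*,A_1)$ form a nonempty closed set separated from $v_*$. It has a least element, which proves the claim.

### 3.2. Large amplitudes overshoot

Let $\gamma\le0$, and introduce the Pohozaev-type function $J=r^2E-ruv/2$. While $u,v>0$, Eq. (2) gives

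$$
J'=r\left[\tfrac12(\nu u^2-\delta v^2)+\tfrac1{10}(u^{10/3}+v^{10/3})\right]\ge-Cr, \tag{8}
$$

$$
vu'-uv'=\frac{2J}{r^2}+\tfrac25(u^{10/3}+v^{10/3})+|\gamma|u^2v^2, \tag{9}
$$

with $C$ independent of $A$. Let $\vartheta=\arctan(u/v)$. Dividing Eq. (9) by $u^2+v^2$ and minimizing over $u,v$, we find

$$
\vartheta'\ge c(J_0)\,r^{-4/5}\quad\text{wherever }J\ge J_0>0. \tag{10}
$$

For $\gamma=0$, measure $u,v$ in units of $A$, and $r$ in units of $A^{-4/3}$. The limit $A\to\infty$ is Eq. (2) with $\delta=\nu=0$. In that limit $J$ increases from zero, so $\vartheta$ reaches $\pi/2$ by Eq. (10). This overshoot persists at large finite $A$.

For $\gamma<0$ this scaling fails. The usual cubic scaling also degenerates, as there is no cubic self-interaction. We instead put

$$
s=|\gamma|^{1/2}A^{5/3}r,\qquad v=A\,\Theta(s),\qquad uv=|\gamma|^{-1/2}A^{5/3}P(s),
$$

and use $(uv)'+uv/r=v^{10/3}-u^{10/3}-\delta v^2-\nu u^2$. On bounded intervals of $s$, the solution converges as $A\to\infty$ to that of

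$$
\Theta_s=-P\Theta,\qquad P_s+P/s=\Theta^{10/3}.
$$

This is Liouville's equation, with the solution

$$
\Theta=\left(1+\tfrac5{12}s^2\right)^{-3/5},\qquad P=\tfrac s2\left(1+\tfrac5{12}s^2\right)^{-1}.
$$

By Eq. (8), $2|\gamma|J\to sP/5$, which equals $1/5$ at $s=\sqrt{12}$. At the corresponding radius $r_1\propto A^{-5/3}$ we also have $u/v\ge cA^{-1/3}$.

By Eq. (8), there is an $r_0>0$, independent of large $A$, such that $2|\gamma|J\ge1/9$ on $[r_1,r_0]$ as long as $u,v>0$. Suppose that $v>0$ up to $r_0$. Then Eq. (9) gives

$$
\left(\ln\frac uv\right)'\ge\frac{2J}{r^2uv}+|\gamma|uv\ge\frac{2\sqrt{2|\gamma|J}}r\ge\frac2{3r}.
$$

Thus $u$ stays positive, and $u/v\ge cA^{-1/3}A^{10/9}\to\infty$ at $r=r_0/2$. For large $A$, Eq. (10) then forces $\vartheta$ to reach $\pi/2$ before $r_0$, a contradiction. So $v$ vanishes first, and Result 1 is proved.

### 3.3. Solitons near the lower edge

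From now on, $|\gamma|\le\gamma_{\max}$ with an arbitrary fixed $\gamma_{\max}$, and $\delta$ is small. All estimates are uniform in $\gamma$ and $\delta$. Set

$$
\varepsilon=\sqrt{2\delta},\qquad\rho=\varepsilon r,\qquad v=\delta^{3/4}q(\rho),\qquad u=\tfrac12\varepsilon\delta^{3/4}p(\rho).
$$

Derivatives, norms and scalar products below refer to the scaled coordinates. For bounded $p,q$, Eq. (2) becomes

$$
q'=-\alpha p,\qquad p'+p/\rho=-\beta q, \tag{11}
$$

$$
\alpha=1+\tfrac12(u^{4/3}-\gamma v^2-\delta)=1+O(\delta),\qquad \beta=1-q^{4/3}+\tfrac12\gamma\delta^{3/2}p^2 .
$$

At $\delta=0$ this is the equation for $Q$. It overshoots at some large $q(0)=q_1$. Indeed, its large-amplitude limit is $\Delta q=-q^{7/3}$, where a positive solution would have $\rho q'\le-c$ for $\rho\ge1$, which is impossible. By Section 3.1, a fundamental soliton with $1<q(0)<q_1$ therefore exists at small $\delta$, for either sign of $\gamma$.

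Along this soliton, $E>0$. Any limit of $q$ as $\delta\to0$ is thus a positive decreasing solution with nonnegative energy. It cannot tend to the equilibrium $q=1$, whose energy is negative, so it equals $Q$. Hence $(q,p)\to(Q,-Q')$ locally uniformly.

Beyond a fixed radius we now have $1/2\le\beta\le3/2$. The scaled form of Eq. (7) confines $p/q$ to $(1/2,3)$ there, since otherwise this ratio would vanish or blow up. Differentiating Eq. (11), we obtain for $\rho\ge1$ and $j\le3$

$$
cq\le p\le Cq,\qquad |p^{(j)}|+|q^{(j)}|\le Cq\le C'e^{-\rho/3}.
$$

Near the origin write $p=\rho m$, with $m(\rho)=-\int_0^1t\,(\beta q)(t\rho)\,dt$. The term $\beta q$ is smooth in $(p,q)$ for $q>0$, and $\alpha p$ is of class $C^2$. Iterating $q'=-\alpha p$ and $p'=-\beta q-m$ therefore bounds $q,p,m$ in $C^3[0,2]$. Also, $q'(0)=m'(0)=0$, and $m\to-Q'/\rho>0$. Thus $q$ and $m$ are bounded below on this disk, and have bounded Cartesian derivatives up to third order.

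After multiplication by any fixed power of $1+\rho^2$, the following uniform bounds result:

- $q$, $q^{4/3}$, $q^2$, $p^2$ and $pqe^{\pm i\theta}$ are bounded in $H^3$.
- $p^{4/3}$ and $p^{4/3}e^{\pm2i\theta}$ are bounded in $H^2$.
- The singularity at the vortex core separates as

$$
p^{4/3}e^{2i\theta}=p'(0)^{4/3}\chi+O_{H^3}(1),\qquad\chi=\rho^{4/3}e^{-\rho^2}e^{2i\theta}. \tag{12}
$$

The last statement uses $m^{4/3}-m(0)^{4/3}e^{-\rho^2}=O(\rho^2)$. By interpolation, $q\to Q$ in $H^2$.

Let $\mathbf e=(1,0,0,0)^T$. Since $v=O(\varepsilon^{3/2})$, $u=O(\varepsilon^{5/2})$, and $H^2$ is an algebra, the operator norms $H^s_-\to H^s_+$, with $s=0$ or $2$, satisfy

$$
\|\mathcal U\|\le C\varepsilon^2,\qquad\|\mathcal U\mathbf e\|+\|\mathbf e^T\mathcal U\|\le C\varepsilon^2g,\qquad g\equiv\varepsilon^{4/3}+|\gamma|\varepsilon. \tag{13}
$$

## 4. Stability of the semivortex solitons

Stability is decided by the integral of the potential $V_{++}$ acting on the upper Zeeman component:

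$$
I=\iint\left(\tfrac53|\psi_+|^{4/3}-\gamma|\psi_-|^2\right)dxdy. \tag{14}
$$

**Result 2.** *For every $\gamma_{\max}>0$ there are $\delta_0,C_0>0$ such that, for $0<\delta<\delta_0$ and $|\gamma|\le\gamma_{\max}$, the fundamental SV soliton has the following properties.*

*(i) It lies on a differentiable branch with $dN/d\mu>0$, so the anti-VK criterion holds.*

*(ii) If $I\ge C_0\delta^{4/3}$, it is spectrally stable.*

*(iii) If $I\le-C_0\delta^{4/3}$, its nonreal spectrum is exactly one quartet $\pm\omega,\pm\bar\omega$, with*

$$
\mathrm{Re}\,\omega=1-\mu+O(e^{-c/\sqrt\delta}),\qquad\ln\mathrm{Im}\,\omega=-\frac{2\pi}{|I|}+O\!\left(|\ln\delta|+\frac{\delta^{4/3}}{I^2}\right). \tag{15}
$$

Section 3.3 gives $I=\frac12\delta^{1/2}\|q\|^2\left[(K+o(1))\delta^{1/6}-\gamma\right]$, so the stability boundary is

$$
\boxed{\;\gamma_c\simeq K(1+\mu)^{1/6},\qquad K=\frac{5}{3\cdot2^{2/3}}\,\frac{\int_0^\infty|Q'|^{4/3}\rho\,d\rho}{\int_0^\infty Q^2\rho\,d\rho}\;} \tag{16}
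$$

Precisely, for any $\eta>0$ and sufficiently small $\delta$, the soliton is stable at $-\gamma_{\max}\le\gamma\le(K-\eta)\delta^{1/6}$ and unstable at $(K+\eta)\delta^{1/6}\le\gamma\le\gamma_{\max}$.

### 4.1. Low frequencies

We first exclude nonreal eigenvalues from a disk $|\omega|<\omega_0$, with $\omega_0$ independent of $\delta$. Write $(a_+,b_+)=\varepsilon X/2$ and $(a_-,b_-)=Y$, and split $\mathcal U$ into the corresponding blocks. Equation (3) becomes

$$
\mathcal AX+\mathcal BY=\frac\omega2\sigma X,\qquad\mathcal B^\dagger X-\mathcal CY=\frac\omega\delta\sigma Y, \tag{17}
$$

$$
\mathcal A=1+\tfrac12(\mathcal U_{++}-\delta),\qquad\mathcal B=\mathrm{diag}(D,\bar D)+\mathcal U_{+-}/\varepsilon,\qquad\mathcal C=1-\mathcal U_{--}/\delta .
$$

In these variables,

$$
\langle Z',\Sigma Z\rangle=\langle Y',\sigma Y\rangle+\tfrac12\delta\langle X',\sigma X\rangle. \tag{18}
$$

The Schur complement $S=\mathcal B^\dagger\mathcal A^{-1}\mathcal B+\mathcal C$ converges to $S_0$ in the norm of operators $H^1\to H^{-1}$.

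Phase and translation invariance supply three exact zero modes, $Z_0=\delta^{-3/4}(\psi,-\bar\psi)$ and $Z_j=\delta^{-3/4}(\partial_j\psi,\partial_j\bar\psi)$, $j=1,2$. Their components $Y_j$ belong to $\ker S$ and converge in $H^1$ to the basis of $\ker S_0$. As $S_0$ is Fredholm, they span $\ker S$, and the inverse of $S$ on the orthogonal complement is uniformly bounded.

Integration by parts gives $\langle Z_l,\Sigma Z_j\rangle=0$ for all $j,l=0,1,2$. The equation $\mathcal LZ_j'=\delta\Sigma Z_j$ reduces to

$$
SY_j'=-\sigma Y_j+\tfrac12\delta\,\mathcal B^\dagger\mathcal A^{-1}\sigma X_j,
$$

and by Eq. (18) these identities are exactly its solvability conditions. We choose $Y_j'\perp\ker S$. Then the six vectors $Y_j,Y_j'$ converge to a basis of $\mathcal N$, while $X_j,X_j'$ stay bounded in $L^2$.

This already proves (i). No zero mode corresponds to a real radial variation of $(u,v)$, so the implicit function theorem in $H^1$ supplies the branch. Along it, $\mathcal L\,\partial_\mu(\psi,\bar\psi)=(\psi,\bar\psi)$. Both entries of $Y_0'$ tend to $\frac34Q+\frac12\rho Q'$, and hence

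$$
\frac{dN}{d\mu}=\frac{\langle\Sigma Z_0,Z_0'\rangle}{2\sqrt\delta}=\frac{\|Q\|^2+o(1)}{4\sqrt\delta}>0 .
$$

Now let $Z$ be an eigenvector with nonreal $\omega$, $|\omega|\le1$. Equation (17) gives $\|X\|\le C\|Y\|_{H^1}$, so $Y\neq0$. Since $\omega\ne0$, we have $\langle Z_j,\Sigma Z\rangle=\langle Z_j',\Sigma Z\rangle=0$. By Eq. (18), the projection of $Y$ onto $\sigma\mathcal N$ is $o(1)\|Y\|_{H^1}$. Therefore Eq. (4) yields $\langle Y,SY\rangle\ge\frac c2\|Y\|_{H^1}^2$.

On the other hand, $\langle Z,\mathcal LZ\rangle=\omega\langle Z,\Sigma Z\rangle$. Both forms are real, so both vanish. Completing the square in

$$
0=\delta^{-1}\langle Z,\mathcal LZ\rangle=\langle X,\mathcal AX\rangle+2\,\mathrm{Re}\langle X,\mathcal BY\rangle-\langle Y,\mathcal CY\rangle
$$

and using Eq. (17), we obtain

$$
\langle Y,SY\rangle=\tfrac14|\omega|^2\langle\sigma X,\mathcal A^{-1}\sigma X\rangle\le C|\omega|^2\|Y\|_{H^1}^2 .
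$$

Thus $|\omega|\ge\omega_0>0$, as claimed.

### 4.2. Higher frequencies

Let $|\omega|\ge\omega_0$, $z=\mu+\omega$ and $z_b=\mu-\omega$. With $f=\mathcal UZ$, Eq. (3) reads $Z=-\mathcal Rf$, where $\mathcal R$ has the diagonal blocks $(H_0-z)^{-1}$ and $(\bar H_0-z_b)^{-1}$. In the scaled coordinates,

$$
(H_0-z)^{-1}=\frac1{\varepsilon^2}\begin{pmatrix}z+1&\varepsilon D\\ \varepsilon D^\dagger&z-1\end{pmatrix}G(\kappa),\qquad\kappa=\frac{\sqrt{1-z^2}}\varepsilon,\quad\mathrm{Re}\,\kappa>0 .
$$

The second block has the same form, with $\bar D$, $z_b$ and the corresponding $\kappa_b$.

By Eq. (5), the off-diagonal entries are $O(1/\varepsilon)$, and the diagonal ones are bounded by $C\varepsilon^{-1}|(z+1)/(z-1)|^{\pm1/2}$. In our quadrant, $|z+1|$, $|z_b+1|$ and $|z_b-1|$ are bounded away from zero. Only the first entry can therefore be singular:

$$
\mathcal R=(z+1)\varepsilon^{-2}G(\kappa)\,\mathbf e\mathbf e^T+\tilde{\mathcal R},\qquad\|\tilde{\mathcal R}\|\le C/\varepsilon .
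$$

By Eq. (13), $\|\mathcal U\tilde{\mathcal R}\|\le C\varepsilon$. Put $h=-(z+1)\varepsilon^{-2}Gf_1$, where $f_1=\mathbf e^Tf$. The eigenvalue problem is then equivalent to

$$
f=(1+\mathcal U\tilde{\mathcal R})^{-1}\mathcal U\mathbf e\,h,\qquad h=-G(\kappa)Th, \tag{19}
$$

with the scalar operator

$$
T=\frac{z+1}{\varepsilon^2}\,\mathbf e^T(1+\mathcal U\tilde{\mathcal R})^{-1}\mathcal U\mathbf e=(z+1)\left[\varepsilon^{-2}V_{++}+O(\varepsilon g^2)\right].
$$

In particular, $\|T\|\le C|z+1|g$.

If $|\kappa|\ge1$, the ratio $|z+1|/|\kappa|$ is at most $4$ for $|z|\le3$, and is $O(\varepsilon)$ for $|z|>3$. Then $\|GT\|\le Cg<1$, and there are no eigenvalues.

If $|\kappa|<1$, then $z=1+O(\varepsilon^2)$, and $\mathrm{Im}\,\omega>0$ means $-\pi/2<\arg\kappa<0$. By Eq. (6), $h$ must be proportional to $(1+\tilde GT)^{-1}1$. Hence $\omega$ is an eigenvalue if and only if

$$
F(\kappa)\ln\kappa=2\pi,\qquad F(\kappa)\equiv\langle1,T(1+\tilde GT)^{-1}1\rangle=2I+O(g^2). \tag{20}
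$$

The expansion of $I$ shows that $|I|\le C\varepsilon$ and $g\le C(|I|+\delta^{2/3})$. For a sufficiently large $C_0$, it follows that

$$
|F-2I|\le C(I^2+\delta^{4/3})\le|I|/2\quad\text{whenever }|I|\ge C_0\delta^{4/3}. \tag{21}
$$

Since $\mathrm{Re}\ln\kappa<0$, Eq. (20) requires $\mathrm{Re}\,F<0$. This is impossible for $I\ge C_0\delta^{4/3}$, which proves (ii).

## 5. Oscillatory instability

For $I<0$, the soliton binds a mode just below the upper band. The mode grows if it emits radiation into the lower band. We must show that this emission does not vanish, although its wavelength is much shorter than the soliton's width. It is the nonsmoothness of the Pauli term at the vortex core, Eq. (12), that makes the emission computable.

### 5.1. The radiation rate

For $|\kappa|\le1$, the kernels of $\tilde G(\kappa)-\tilde G(0)$ and of its gradient are bounded by $C|\kappa|(1+\rho)$, and $\|\kappa^2G\|\le C|\kappa|$. In the second block, $\kappa_b$ is of size $1/\varepsilon$ and differs from its limit by $O(\varepsilon|\kappa|^2)$. The $\kappa_b$-derivatives of the kernels of $G$ and $\nabla G$ are bounded by $C\varepsilon^{-1/2}(1+\rho)$.

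Thus $\tilde{\mathcal R}$ differs from its limit at $\kappa=0$ by at most $C\varepsilon^{-2}|\kappa|$. With Eq. (13), this gives

$$
|F(\kappa)-F(0)|\le C|\kappa| . \tag{22}
$$

At $\kappa=0$, take $h=(1+\tilde GT)^{-1}1$, and define $f=(f_a,f_b)$ by the first relation in Eq. (19). Set $\mathcal R_0=\tilde{\mathcal R}+2\varepsilon^{-2}\tilde G(0)\mathbf e\mathbf e^T$. Then

$$
Z\equiv(a,b)=\mathbf e-\mathcal R_0f,\qquad f=\mathcal UZ,\qquad F(0)=2\varepsilon^{-2}\langle\mathbf e,f\rangle . \tag{23}
$$

Since $\langle Z,\mathcal UZ\rangle$ is real, $\mathrm{Im}\langle\mathbf e,f\rangle=-\mathrm{Im}\langle f,\mathcal R_0f\rangle$. The first block of $\mathcal R_0$ is symmetric. The second is $(\bar H_0-z_b+i0)^{-1}$, with $z_b=-3+2\delta$. We arrive at the golden-rule identity

$$
\mathrm{Im}\,F(0)=\frac{|z_b|}{2\pi\varepsilon^4}\int_0^{2\pi}\left|\Pi\hat f_b(k,\varphi)\right|^2d\varphi,\qquad k=\frac{\sqrt{z_b^2-1}}\varepsilon\simeq\frac{\sqrt8}\varepsilon . \tag{24}
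$$

Here $\hat f=\int e^{-i\mathbf k\cdot\boldsymbol\rho}f\,d^2\rho$, and $\varphi$ is the polar angle of $\mathbf k$. The matrix $\Pi$ projects onto the lower band of $\bar H_0$, and $|\Pi(1,0)^T|^2=\frac12(1-1/|z_b|)\to\frac13$.

We now expand Eq. (23), measuring $f$ in $H^2_+$ and $a,b$ in $H^2_-$. Equation (13) gives $f=O(\varepsilon^3)$, whence

$$
a_+=1+O(\varepsilon),\qquad a_-=-\varepsilon^{-1}D^\dagger\tilde G(0)f_1=O(\varepsilon^2),\qquad b=O(\varepsilon^2).
$$

Substituting this in $f=\mathcal UZ$ yields $f_1=-\gamma v^2+O(\varepsilon^{10/3})$ and $f_b=\bar Wa+\bar Vb=O(\varepsilon^{10/3})$. The latter estimate improves the bound on $b$ to $O(\varepsilon^{7/3})$. A second substitution gives

$$
f_b=\begin{pmatrix}\frac23u^{4/3}e^{2i\theta}\\[2pt] -\gamma uve^{i\theta}+\frac23\gamma\varepsilon^{-1}v^{4/3}D^\dagger\tilde G(0)v^2\end{pmatrix}+O_{H^2_+}(\varepsilon^{13/3}).
$$

The lower entry is $O(\varepsilon^4)$ in $H^3_+$. In the upper one, $u^{4/3}=2^{-7/3}\varepsilon^{10/3}p^{4/3}$. By Eq. (12),

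$$
f_b=\tfrac23\,2^{-7/3}\varepsilon^{10/3}p'(0)^{4/3}\begin{pmatrix}\chi\\0\end{pmatrix}+O_{H^3_+}(\varepsilon^{10/3})+O_{H^2_+}(\varepsilon^{13/3}). \tag{25}
$$

The trace inequality on a circle, applied to the Fourier transforms of the derivatives of $f$, gives

$$
\|\hat f(k,\cdot)\|_{L^2(d\varphi)}\le Ck^{-s-1/2}\|f\|_{H^s_+}.
$$

Both remainders in Eq. (25) therefore contribute $O(\varepsilon^{41/6})$ to $\hat f_b$.

The transform of $\chi$ is a standard Gaussian Hankel integral [18]:

$$
\hat\chi=-2\pi e^{2i\varphi}\,\frac{\Gamma(8/3)k^2}{16}\,{}_1F_1\!\left(\tfrac83;3;-\tfrac{k^2}4\right)\simeq-2\pi e^{2i\varphi}\,2^{7/3}\frac{\Gamma(8/3)}{\Gamma(1/3)}\,k^{-10/3}\quad(k\to\infty).
$$

The first term of Eq. (25) thus contributes a nonzero multiple of $\varepsilon^{40/6}$, which dominates the remainders. Equation (24) becomes

$$
\mathrm{Im}\,F(0)=\left[\frac{\pi\,\Gamma(8/3)}{24\,\Gamma(1/3)}\right]^2|Q''(0)|^{8/3}\,\varepsilon^{28/3}\,(1+o(1)). \tag{26}
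$$

This is strictly positive, because $2Q''(0)=Q(0)-Q(0)^{7/3}\neq0$.

### 5.2. The unstable quartet

Let $I\le-C_0\delta^{4/3}$, so that $c\varepsilon^{8/3}\le|I|\le C\varepsilon$. With $\ell=\ln\kappa$, the unstable eigenvalues correspond to the roots of

$$
\ell=2\pi/F(e^\ell),\qquad\mathrm{Re}\,\ell<0,\quad-\pi/2<\mathrm{Im}\,\ell<0. \tag{27}
$$

The right-hand side is analytic in this half-strip. Put $\ell_0=2\pi/F(0)$. Equations (21) and (26) give

$$
\mathrm{Re}\,\ell_0\le-c/\varepsilon,\qquad c\varepsilon^{22/3}\le-\mathrm{Im}\,\ell_0\le C\varepsilon^4 .
$$

The disk $|\ell-\ell_0|\le\varepsilon^8$ therefore lies inside the half-strip. On it, Eq. (22) implies

$$
|2\pi/F(e^\ell)-\ell_0|\le C\varepsilon^{-16/3}e^{-c/\varepsilon}<\varepsilon^8 .
$$

By Rouché's theorem, the disk contains exactly one root of Eq. (27). Conversely, Eq. (21) shows that every root has $\mathrm{Re}\,\ell\le-c/\varepsilon$, and the same estimate then places it in the disk. Hence there is exactly one quartet.

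Finally, $z^2=1-\varepsilon^2e^{2\ell}$ gives the stated value of $\mathrm{Re}\,\omega$, as well as

$$
\mathrm{Im}\,\omega=\frac{\varepsilon^2e^{2\,\mathrm{Re}\,\ell}\sin(2|\mathrm{Im}\,\ell|)}{2\,\mathrm{Re}\,z}.
$$

By Eq. (21), $2\,\mathrm{Re}\,\ell=-2\pi/|I|+O(1+\delta^{4/3}/I^2)$, while $|\mathrm{Im}\,\ell|$ lies between two powers of $\varepsilon$. This proves Eq. (15) and completes the proof of Result 2.

For a fixed $\gamma>0$ and $\mu\to-1$, we have $I\simeq-\gamma N$, and the growth rate takes the simple form

$$
\mathrm{Im}\,\omega=\exp\left[-\frac{2\pi+o(1)}{\gamma N}\right].
$$

## 6. Conclusion

We have proved that nodeless SV solitons fill the entire bandgap of the spin-orbit-coupled Fermi gas at any cross-repulsion strength, and that they exist with a finite norm at its upper edge. Near the lower edge, their spectral stability is decided by the balance, Eq. (14), between the Pauli repulsion of the vortical component and the cross-attraction.

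The resulting boundary, Eq. (16), adds two features to the picture found in Ref. [5]. Spectrally stable solitons exist at $\gamma>0$, and the anti-VK criterion is not sufficient even at arbitrarily small amplitude. In particular, at a fixed weak attraction the smallest solitons are unstable, and the family becomes stable as $1+\mu$ grows past approximately $(\gamma/K)^6$.

The stability established here is spectral, and it does not rule out collapse under finite perturbations. We have not evaluated $\delta_0$, or resolved the narrow layer $|I|<C_0\delta^{4/3}$ around the boundary. The instability seen in simulations deeper in the gap [5] lies outside the present analysis. A natural extension is to moving solitons, for which the motion changes the relative weight of the two components and should therefore shift the boundary.
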